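\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{indentfirst}
\usepackage{amssymb,amsmath,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{para}[subsection]{}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ann}{ann}

\title{\bf Local Goldie conditions in group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a prime nonsingular group algebra with a uniform right ideal is a Goldie ring. This settles, for all groups and all fields, a problem that Hannah solved in 1977 for soluble groups, for residually finite groups and, in characteristic zero, for linear groups. More generally, the socle of the maximal quotient ring of a nonsingular group algebra is a direct sum of simple artinian rings, and it is zero unless the group is amenable. Following Montaner and Paniello, we approach that socle through local algebras at single elements. We then study those elements by means of the Furstenberg boundary of the group.
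\end{abstract}

\section*{Introduction}

The maximal right quotient ring $Q$ of a prime nonsingular group algebra $KG$ was studied by Hannah and O'Meara in \cite{HO}. They showed that, if the conjugacy classes of $G$ are countable, then $Q$ is either simple and directly infinite or a full linear ring, that is, the ring of all linear transformations of a vector space over a division ring. By a theorem of Johnson \cite{J}, the second case occurs, whatever the group, exactly when $KG$ has a uniform right ideal. This left the problem of whether the vector space can be infinite dimensional. Equivalently: \emph{can a prime nonsingular group algebra with a uniform right ideal fail to be Goldie?} For general prime algebras this does happen, as $K\langle x,y\rangle/(xy-1)$ shows.

Hannah took up the problem in \cite{H1} (see also \cite{H2}). He proved that such a group has no nontrivial locally finite normal subgroups, and that $Q$ is simple artinian if $G$ is soluble, if $G$ is residually finite, or if $G$ is linear and $K$ has characteristic zero. To our knowledge the general case has remained open. Finiteness conditions on the whole of $KG$ have since become better understood through a theorem of Bartholdi \cite{B}, which implies that $G$ is amenable whenever $KG$ has finite uniform dimension (see Kielak's appendix to \cite{B}, and \cite{KL}). That theorem, however, does not apply when only one right ideal is known to be small.

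We show that the answer is negative for every group and every field. In fact a prime group algebra is Goldie as soon as one of its nonzero local algebras is Goldie (\ref{prime}). Together with \cite{HO}, this shows that $Q$ is simple whenever the conjugacy classes of $G$ are countable. Without primeness, we prove that the socle of the maximal quotient ring of a nonsingular group algebra is a direct sum of simple artinian rings, and that a single uniform right ideal forces the group to be amenable (\ref{socleQ}). This applies to all group algebras of characteristic zero.

Our starting point is the idea behind the work of Montaner and Paniello \cite{MP} on local orders in Jordan algebras: the socle of a maximal algebra of quotients can be detected inside the original algebra, one element at a time, by Goldie-type conditions on local algebras \cite[2.9 and 3.5]{MP}. Here it reduces the problem to the study of an element $a$ whose local algebra is a domain, a condition that can be written in terms of annihilators and compared with the support of $a$. Our central result (\ref{main}) is that the annihilator of $aKG$ is then the annihilator of finitely many translates of $a$.

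For amenable groups this follows from a count with ranks. To reach an arbitrary group we let it act on its Furstenberg boundary, as is done in the theory of C$^*$-simplicity \cite{KK,BKKO}. The stabilizers of that action are amenable, so that the count can be carried out for the truncations of translates of $a$ to a stabilizer. The contracting properties of the action then carry the conclusion back to $KG$.

The paper is arranged as follows. Section 0 states the known results that we use. In Section 1 we pass from local algebras to annihilators. Section 2 introduces ranks and truncations, and Section 3 contains the central result. Section 4 solves Hannah's problem. In Section 5 we deal with semiprime group algebras, and with minimal right ideals of arbitrary group algebras.

\addtocounter{section}{-1}

\section{Preliminaries}

\begin{para}\label{notation}
Throughout, $K$ is a field and $G$ is a discrete group, with no restriction on the characteristic or on cardinalities. The \emph{support} of $b=\sum b_gg\in KG$ is $\supp b=\{g\mid b_g\ne0\}$, and $KF$ is the linear span of a subset $F\subseteq G$. The left and right annihilators of a subset $E$ of a ring are denoted by $l(E)$ and $r(E)$. For a subgroup $H\le G$ and $E\subseteq KG$ we put $l_H(E)=l(E)\cap KH$ and $r_H(E)=r(E)\cap KH$.

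Since $KG$ is a free left $KH$-module, we have
$$r(E)=r_H(E)\,KG\quad\text{for }E\subseteq KH,\qquad l_H\Big(\sum_j b_ju_j\Big)=\bigcap_j l_H(b_j),$$
where in the second equality $b_j\in KH$ and the $u_j\in G$ lie in distinct cosets $Hu_j$.
\end{para}

\begin{para}\label{goldie}
We refer to \cite{La} for Goldie theory. If $I$ is an ideal of a semiprime ring $R$, then $l(I)=r(I)$. We denote this ideal by $\ann(I)$, and recall that $I\cap\ann(I)=0$.

A ring is \emph{right Goldie} if it has the acc on right annihilators and contains no infinite direct sum of nonzero right ideals. A semiprime ring is right Goldie if and only if it is right nonsingular and has finite right uniform dimension. The latter number is then its \emph{Goldie rank}. A subdirect product of finitely many prime right Goldie rings is right Goldie \cite[\S11]{La}.
\end{para}

\begin{para}\label{quotients}
We denote by $Q_{max}(R)$ the maximal right quotient ring of $R$ \cite[\S13]{La}. It is an essential extension of the right module $R$, and it is simple artinian if $R$ is prime and right Goldie. It is von Neumann regular if and only if $R$ is right nonsingular, and in that case $xR$ is an essential $R$-submodule of $xQ_{max}(R)$ for every $x\in Q_{max}(R)$. Consequently, if $R$ is right nonsingular, every minimal right ideal of $Q_{max}(R)$ meets $R$ in a uniform right ideal.
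\end{para}

\begin{para}\label{groupalgebras}
The involution $g\mapsto g^{-1}$ makes it unnecessary to specify a side when saying that $KG$ is nonsingular or Goldie. The algebra $KG$ is prime if and only if $G$ has no nontrivial finite normal subgroup. It is semiprime if and only if the order of every finite normal subgroup is nonzero in $K$ \cite[Chapter 4]{P}.

A nonsingular group algebra is semiprime. Indeed, the sum of the elements of a finite normal subgroup whose order vanishes in $K$ is central and has square zero, so it lies in the singular ideal. In characteristic zero every group algebra is nonsingular \cite{Sn}.
\end{para}

\begin{para}\label{amenable}
A group $H$ is \emph{amenable} if for every finite $C\subseteq H$ and every $\eta>0$ there is a nonempty finite $F\subseteq H$ with $|FC|\le(1+\eta)|F|$. Subgroups of amenable groups are amenable.

We use Bartholdi's theorem in the following form \cite[Theorem 1.1 and Appendix]{B}: if $G$ is not amenable, there are integers $m<n$ and an $m\times n$ matrix $\alpha$ over $KG$ such that $f\mapsto\alpha f$ is injective on columns $f\in(KG)^n$. Transposing and applying the involution gives an $n\times m$ matrix $\beta$ such that $f\mapsto f\beta$ is injective on rows. This theorem will only be needed for the assertions about amenability and the numerical bounds that follow from them.
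\end{para}

\begin{para}\label{boundary}
We denote by $X$ the \emph{Furstenberg boundary} of $G$. It is a nonempty compact Hausdorff space on which $G$ acts by homeomorphisms, and we need only the following three properties.
\begin{enumerate}
\item[(B1)] For every Radon probability measure $\mu$ on $X$, the weak$^*$ closure of the orbit $G\mu$ contains all point masses.
\item[(B2)] The clopen sets form a basis of $X$, and the set of fixed points of each $g\in G$ is clopen.
\item[(B3)] The stabilizer $G_x$ of each $x\in X$ is amenable.
\end{enumerate}
Property (B1) says that the action is minimal and strongly proximal, which is part of the definition \cite{Fu}. Property (B2) follows from the extremal disconnectedness of $X$ and a theorem of Frol\'{\i}k. For (B2) and (B3) see \cite[Sections 2 and 3]{BKKO}.

For a nonempty clopen set $O\subseteq X$ we write $G_O$ for its pointwise stabilizer. It is amenable by (B3),1 and $G_O\subseteq G_{O'}$ whenever $O'\subseteq O$.
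\end{para}

\section{Local algebras and uniform elements}

In this section $R$ is any unital algebra. The results are associative counterparts of facts about local algebras of Jordan algebras (see \cite[1.13]{MP} and \cite{FGM}). We claim no novelty for them, but include their short proofs.

\begin{para}\label{local}
Let $a\in R$. The product $x\cdot y=xay$ makes the vector space $R$ into an associative algebra, in which $\{x\mid axa=0\}$ is an ideal. The quotient $R_a$ is the \emph{local algebra of $R$ at $a$}, and we denote the class of $x$ by $\bar x$. The map $\bar x\mapsto axa$ is a linear bijection from $R_a$ onto $aRa$. We call $a$ a \emph{Goldie element} if $R_a$ is right Goldie.
\end{para}

\begin{para}\label{uniform}
A nonzero element $a\in R$ is \emph{uniform} if, for all $b,c\in R$,
$$cab=0\quad\Longrightarrow\quad ca=0\ \text{ or }\ ab=0.$$
Equivalently, $l(ab)=l(a)$ whenever $ab\neq0$. Every nonzero element $xay$ with $a$ uniform is again uniform. The name is borrowed from Jordan theory, and it does not mean that $aR$ is a uniform module: for instance, the identity of any domain is a uniform element.
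\end{para}

\begin{lemma}\label{examples}
Let $0\ne a\in R$.
\begin{enumerate}
\item[(i)] If $R$ is semiprime, then $a$ is uniform if and only if $R_a$ has no zero divisors.
\item[(ii)] If $R$ is right nonsingular and $aR$ is a uniform module, then $a$ is uniform.
\item[(iii)] If $aR$ is a minimal right ideal, then $a$ is uniform.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $a$ is uniform, then $axaya=0$ implies $axa=0$ or $aya=0$. Conversely, suppose that $cab=0$ with $ca\ne0\ne ab$. By semiprimeness there are $x,y$ with $axca\ne0$ and $abya\ne0$. Then $\overline{xc}$ and $\overline{by}$ are nonzero and have product zero.

(ii) If $cab=0$ and $ab\ne0$, left multiplication by $c$ has an essential kernel in $aR$. Its image $caR$ is therefore a singular right ideal, so $ca=0$.

(iii) If $ab\neq0$, then $abR=aR$.
\end{proof}

\begin{lemma}\label{goldielocal}
Let $R$ be semiprime and let $a$ be a Goldie element of $R$. Then $aR$ has finite uniform dimension, and every nonzero submodule of $aR$ contains a uniform element.
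\end{lemma}

\begin{proof}
For a nonzero submodule $M\subseteq aR$, the set $\overline M=\{\bar x\mid axa\in M\}$ is a right ideal of $R_a$. It is nonzero, because $0\ne M^2\subseteq MaR$ gives $0\ne Ma\subseteq M\cap aRa$. Direct sums of submodules give direct sums of right ideals, which proves the first assertion.

Choose $\bar x$ whose right annihilator in $R_a$ is maximal among those of the nonzero elements of $\overline M$, and put $u=axa\in M$. Suppose that $cub=0$ with $cu\ne0\ne ub$. By semiprimeness there are $y,w\in R$ with $uycu\ne0$ and $ubwu\ne0$. Put $x'=xaycax$. Then $ax'a=uycu$, so $0\neq\overline{x'}\in\overline M$. Since $\overline{x'}=\overline{xayc}\cdot\bar x$, maximality shows that $\overline{x'}$ and $\bar x$ have the same right annihilator. But $\overline{x'}\cdot\overline{bw}=0$ because $uycubwa=0$, whereas $\bar x\cdot\overline{bw}\ne0$ because $ubwa\ne0$. This contradiction shows that $u$ is uniform.
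\end{proof}

\section{Ranks and truncations}

We now prepare the two tools used in the proof of the central result. The first is a rank function which behaves well inside amenable subgroups. The second relates annihilators in $KG$ to annihilators of truncations to such subgroups.

\begin{para}\label{rank}
For $b\in KG$ and a finite set $F\subseteq G$ put $d_b(F)=\dim_K(KF)b$, and define
$$\rk(b)=\inf\Big\{\frac{d_b(F)}{|F|}\ \Big|\ \emptyset\ne F\subseteq G\text{ finite}\Big\}.$$
For amenable groups this is the rank studied by Elek \cite{E}. Defining it as an infimum makes it independent of the ambient group, which matters here because we will move between different stabilizers. In the next lemma, (iii) is the usual uncertainty inequality (compare \cite{Me}) and (iv) is an instance of Shearer's inequality (compare \cite{DFR}).
\end{para}

\begin{lemma}\label{rankbasic}
Let $b\in KG$.
\begin{enumerate}
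\item[(i)] $\rk(gbh)=\rk(b)$ for all $g,h\in G$.
\item[(ii)] If $b\in KH$ for a subgroup $H$, the infimum in \ref{rank} can be taken over subsets of $H$.
\item[(iii)] If $b\ne0$, then $\rk(b)\ge1/|\supp b|$.
\item[(iv)] $|F_0|\,d_b(F)\le|FF_0^{-1}|\,d_b(F_0)$ for all finite $F,F_0\subseteq G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) holds because $d_{gbh}(F)=d_b(Fg)$. For (ii), write $F$ as the union of sets $g_iF_i$, with $F_i\subseteq H$ and the $g_i$ in distinct cosets $g_iH$. Then $|F|=\sum|F_i|$ and $d_b(F)=\sum d_b(F_i)$.

For the last two assertions choose $B\subseteq F$ such that the elements $hb$, $h\in B$, form a basis of $(KF)b$. Thus $|B|=d_b(F)$. We have $F\supp b\subseteq B\supp b$, so $|F|\le|B|\,|\supp b|$ if $b\neq0$. This is (iii). By linear independence, $|B\cap gF_0|\le d_b(F_0)$ for every $g\in G$. Each element of $B$ lies in $gF_0$ for exactly $|F_0|$ elements $g$, all of them in $FF_0^{-1}$. Summing over $g\in FF_0^{-1}$ gives (iv).
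\end{proof}

\begin{lemma}\label{rankamenable}
Let $H$ be an amenable subgroup of $G$.
\begin{enumerate}
\item[(i)] If $b,b_1,\dots,b_k\in KH$ and $\bigcap_jl_H(b_j)\subseteq l_H(b)$, then $\rk(b)\le\sum_j\rk(b_j)$.
\item[(ii)] If $e_1,\dots,e_m,z_1,\dots,z_m\in KH$ and $e_iz_j=0$ whenever $i<j$, then $\sum_i\rk(e_iz_i)\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\eta>0$.

(i) By \ref{rankbasic}(ii) there are nonempty finite sets $F_j\subseteq H$ with $d_{b_j}(F_j)\le(\rk(b_j)+\eta)|F_j|$. Choose a nonempty finite $F\subseteq H$ with $|FF_j^{-1}|\le(1+\eta)|F|$ for all $j$. On $KF$, the kernel of $f\mapsto(fb_1,\dots,fb_k)$ is contained in that of $f\mapsto fb$. Together with \ref{rankbasic}(iv), this gives
$$\rk(b)|F|\le d_b(F)\le\sum_jd_{b_j}(F)\le(1+\eta)|F|\sum_j(\rk(b_j)+\eta).$$

(ii) Let $C$ be the union of the supports of the $e_i$, and choose a nonempty finite $F\subseteq H$ with $|FC|\le(1+\eta)|F|$. Put $W_0=0$ and $W_i=W_{i-1}+(KF)e_i$. Right multiplication by $z_i$ kills $W_{i-1}$ and maps $W_i$ onto $(KF)e_iz_i$. Hence $\dim W_i-\dim W_{i-1}\ge\rk(e_iz_i)|F|$, and
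$$|F|\sum_i\rk(e_iz_i)\le\dim W_m\le|FC|\le(1+\eta)|F|.$$

In both cases the assertion follows by letting $\eta\to0$.
\end{proof}

\begin{para}\label{truncation}
A nonempty clopen set $O\subseteq X$ is \emph{adapted} to $c=\sum c_gg\in KG$ if each $g\in\supp c$ either fixes $O$ pointwise or satisfies $gO\cap O=\emptyset$. The \emph{truncation} of $c$ at $O$ is then
$$\pi_O(c)=\sum_{g\in G_O}c_gg\in KG_O.$$
Every nonempty clopen subset $O'\subseteq O$ is also adapted to $c$, and $\pi_{O'}(c)=\pi_O(c)$. By (B2), every sufficiently small clopen neighbourhood $O$ of a point $x\in X$ is adapted to $c$, and in that case $\pi_O(c)=\sum_{g\in G_x}c_gg$.
\end{para}

\begin{lemma}\label{contraction}
Let $O\subseteq X$ be a nonempty clopen set.
\begin{enumerate}
\item[(i)] For every $\eta>0$ there is a finite set $S\subseteq G$ with the following property: for each nonempty finite $Y\subseteq X$, some $s\in S$ satisfies $|sY\setminus O|<\eta|Y|$.
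\item[(ii)] For each finite $Y\subseteq X$ there is $s\in G$ with $sY\subseteq O$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $\{\mu\mid\mu(s^{-1}O)>1-\eta\}$, $s\in G$, are open in the weak$^*$ compact space of probability measures on $X$, and they cover it by (B1). Take a finite subcover and apply it to the uniform measure on $Y$. This proves (i), and (ii) follows with $\eta=1/|Y|$.
\end{proof}

The next proposition is a counting analogue of the arguments by which Haagerup \cite{Ha} and Kennedy \cite{Ke} derive Powers' averaging property from the boundary action. It allows the action to have nontrivial stabilizers, a case which occurs even for groups without nontrivial amenable normal subgroups \cite{LB}.

\begin{proposition}\label{transfer}
Let $C$ be a finite subset of $KG$, and let $P$ be an ideal of $KG$ with $CP=0$. Suppose that $O$ is adapted to every element of $C$ and that $r(\pi_O(C))\subseteq P$. Then $r(CS)=P$ for some finite $S\subseteq G$.
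\end{proposition}

\begin{proof}
Let $T$ be the union of the supports of the elements of $C$, and take $S$ as in \ref{contraction}(i) for $\eta=1/(|T|+1)$. Clearly $P\subseteq r(CS)$.

Fix $x_0\in X$. Every $f\in KG$ is a finite sum $f=\sum_{y\in X}f_y$, where $f_y$ is the part of $f$ supported on $\{g\mid gx_0=y\}$. Note that $(tf)_y=tf_{t^{-1}y}$ for $t\in G$.

Suppose that $f\in r(CS)$ and $f\notin P$. After subtracting from $f$ those components which lie in $P$, we may assume that $f_y\notin P$ for all $y$ in the nonempty finite set $Y=\{y\mid f_y\ne0\}$. Choose $s\in S$ with $|sY\setminus O|<\eta|Y|$, and put
$$h=sf,\qquad Y_1=sY\cap O,\qquad Y_2=sY\setminus O.$$
The nonzero components of $h$ are indexed by $Y_1\cup Y_2$, and none of them lies in $P$. By the choice of $\eta$ we have $|Y_1|>|T|\,|Y_2|$, so there is a point $y\in Y_1\setminus TY_2$.

Let $c\in C$ and $t\in\supp c$. If $t\in G_O$, then $t^{-1}y=y$. Otherwise $t^{-1}y\notin O$, because $O$ is adapted to $c$, and $t^{-1}y\notin Y_2$ by the choice of $y$. In the latter case $h_{t^{-1}y}=0$. Since $ch=csf=0$, we obtain
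$$0=(ch)_y=\sum_tc_t\,t\,h_{t^{-1}y}=\pi_O(c)\,h_y.$$
Thus $h_y\in r(\pi_O(C))\subseteq P$, a contradiction.
\end{proof}

\section{Annihilators of uniform elements}

In this section we fix a nonzero element $a\in KG$ and write
$$n=|\supp a|,\qquad P=r(aKG).$$
Thus $P$ is a proper ideal, and $z\in P$ if and only if $agz=0$ for all $g\in G$. Our aim is to show that, if $a$ is uniform, finitely many elements $g$ suffice to test this for all $z$. We begin with a weaker statement, valid for any $a$, which treats the translates of a single $z$.

\begin{lemma}\label{syndetic}
For each $z\in KG\setminus P$ there is a finite set $E\subseteq G$ such that $aEgz\ne0$ for every $g\in G$.
\end{lemma}

\begin{proof}
Suppose that for each finite $E\subseteq G$ there is $g_E\in G$ with $aEg_Ez=0$. Take an ultrafilter on the set of finite subsets of $G$ which contains $\{E\mid h\in E\}$ for every $h\in G$. Let $G^*\supseteq G$ be the corresponding ultrapower, and let $g\in G^*$ be the class of $(g_E)$. An equality between two given finite $K$-linear combinations of elements of $G^*$ depends only on which of those finitely many elements coincide. So it holds in $KG^*$ if and only if it holds in almost every coordinate. In particular $ahgz=0$ for all $h\in G$.

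Write $gz=\sum_ip_iu_i$, where $p_i\in KG$ and the $u_i\in G^*$ lie in distinct cosets $Gu_i$. Then $ahp_i=0$ for all $h\in G$, so $p_i\in P$. If $(u_{i,E})$ represents $u_i$, we have $g_Ez=\sum_ip_iu_{i,E}\in P$ for almost all $E$. Hence $z\in P$, a contradiction.
\end{proof}

The next lemma is the only step in the proof of \ref{main} which uses uniformity. Its point is that the lower bound does not depend on $z$ or on $O$.

\begin{lemma}\label{step}
Suppose that $a$ is uniform. Let $O\subseteq X$ be a nonempty clopen set and let $z\in KG_O\setminus P$. Then there are $c\in GaG$ and a nonempty clopen set $O'\subseteq O$, adapted to $c$, such that
$$\rk(\pi_{O'}(c)\,z)\ge1/n^2.$$
\end{lemma}

\begin{proof}
Put $T=\supp a$, take $E$ as in \ref{syndetic}, and fix $y\in X$. By \ref{contraction}(ii) there is $g_0\in G$ with $g_0^{-1}E^{-1}T^{-1}y\subseteq O$. Choose $g\in Eg_0$ with $agz\ne0$ and put $b=ag$. Then $b$ is uniform, $|\supp b|=n$, $bz\ne0$, and
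$$u^{-1}y\in O\quad\text{for all }u\in\supp b.$$

Let $H=G_y$, which is amenable by (B3). Write $b=\sum_{j=1}^kb_ju_j$, where $0\ne b_j\in KH$ and the $u_j\in\supp b$ lie in distinct cosets $Hu_j$. Note that $k\le n$ and $|\supp b_j|\le n$. The group $G_O$ fixes $u_j^{-1}y$, so $z_j=u_jzu_j^{-1}$ belongs to $KH$, and
$$bz=\sum_j(b_jz_j)\,u_j.$$
Since $b$ is uniform and $bz\neq0$, we have $l(bz)=l(b)$. By \ref{notation} this gives
$$\bigcap_jl_H(b_jz_j)=l_H(bz)=l_H(b)\subseteq l_H(b_1).$$
Now \ref{rankbasic}(iii) and \ref{rankamenable}(i) yield $1/n\le\rk(b_1)\le\sum_j\rk(b_jz_j)$. Hence $\rk(b_jz_j)\ge1/n^2$ for some $j$.

For this $j$ put $x=u_j^{-1}y\in O$ and $c=u_j^{-1}b\in GaG$. Let $O'\subseteq O$ be a clopen neighbourhood of $x$ adapted to $c$. An element $u_j^{-1}u$ fixes $x$ if and only if $u\in Hu_j$, so $\pi_{O'}(c)=u_j^{-1}b_ju_j$. Therefore $\pi_{O'}(c)z=u_j^{-1}(b_jz_j)u_j$, and \ref{rankbasic}(i) completes the proof.
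\end{proof}

\begin{theorem}\label{main}
Let $a$ be a uniform element of a group algebra $KG$. Then there is a finite set $S\subseteq G$ such that
$$r(aS)=r(aKG).$$
Consequently $KG/r(aKG)$ embeds, as a right module, in the direct sum of $|S|$ copies of $aKG$. If $G$ is amenable, $S$ can be chosen with $|S|\le|\supp a|$.
\end{theorem}

\begin{proof}
We construct nonempty clopen sets $X=O_0\supseteq O_1\supseteq\cdots$, together with elements $c_i\in GaG$ and $z_i\in KG_{O_{i-1}}$ for $i\ge1$, in such a way that $O_i$ is adapted to $c_i$ and the truncations $e_i=\pi_{O_i}(c_i)$ satisfy
$$\rk(e_iz_i)\ge1/n^2,\qquad e_iz_j=0\quad\text{for }i<j.$$
Suppose that $m\ge0$ steps have been carried out, and put $H=G_{O_m}$. If $r_H(\{e_1,\dots,e_m\})\subseteq P$, we stop. Otherwise we choose $z_{m+1}$ in this annihilator and outside $P$, and obtain $c_{m+1}$ and $O_{m+1}$ from \ref{step}.

After $m$ steps, all the $e_i$ and $z_i$ lie in the group algebra of the amenable group $G_{O_m}$. Hence $m\le n^2$ by \ref{rankamenable}(ii), and the construction stops at some $m$.

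For that $m$ put $O=O_m$ and $C=\{c_1,\dots,c_m\}$. By \ref{truncation}, $O$ is adapted to each $c_i$ and $\pi_O(c_i)=e_i$. By \ref{notation},
$$r(\pi_O(C))=r_{G_O}(\pi_O(C))\,KG\subseteq P.$$
Also $CP=0$, so \ref{transfer} provides a finite set $S_0$ with $r(CS_0)=P$. Writing $c_i=g_iah_i$ with $g_i,h_i\in G$, we get $r(aS)=P$ for $S=\bigcup_ih_iS_0$. The required embedding is induced by $f\mapsto(asf)_{s\in S}$.

Finally, suppose that $G$ is amenable, and take $S=\{s_1,\dots,s_k\}$ minimal with $r(aS)=P$. By minimality there are $w_j\in KG$ with $as_jw_j\ne0$ and $as_iw_j=0$ for $i\ne j$. Since $l(as_jw_j)=l(a)$, we have $\rk(as_jw_j)=\rk(a)\ge1/n$. Then \ref{rankamenable}(ii) gives $k\le n$.
\end{proof}

\section{Prime group algebras with nonzero Goldie elements}

We first show that a uniform element which generates a uniform right ideal determines a Goldie factor ring. We state this for semiprime group algebras, since it will be used again in the next section.

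\begin{proposition}\label{factor}
Let $R=KG$ be semiprime, and let $u$ be a uniform element such that $uR$ is a uniform module. Then $R/\ann(RuR)$ is a prime right Goldie ring of Goldie rank at most $|\supp u|$, and $G$ is amenable.
\end{proposition}

\begin{proof}
Put $I=RuR$ and $P=\ann(I)=r(uR)$. By \ref{main}, $R/P$ has finite right uniform dimension.

To see that $P$ is prime, let $B$ and $C$ be ideals not contained in $P$. Then $uB\ne0$ and $Cu\ne0$, so $CuB\ne0$ because $u$ is uniform. Hence $I\cap B\cap C\ne0$, and $0\ne(I\cap B\cap C)^3\subseteq IBC$. Thus $BC\not\subseteq P$.

Next let $Z/P$ be the right singular ideal of $R/P$, and suppose that $Z\ne P$. Take $0\ne v\in uZ$ and $y\in R$ with $vyv\ne0$. The element $v$ is uniform, so left multiplication by $vy$ is injective on $vR$. Since $vR\subseteq I$ and $I\cap P=0$, the right annihilator of $vy+P$ has zero intersection with the nonzero right ideal $(vR+P)/P$. This contradicts $vy\in Z$. Hence $R/P$ is right nonsingular, and it is right Goldie by \ref{goldie}.

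The right module $I$ embeds in $R/P$, so its uniform dimension is finite and nonzero. If $G$ were not amenable, the matrix $\alpha$ of \ref{amenable} would embed the direct sum of $n$ copies of $I$ in the direct sum of $m<n$ copies, which is impossible. So $G$ is amenable, and the bound on the Goldie rank follows from the last assertion of \ref{main}.
\end{proof}

\begin{theorem}\label{prime}
For a prime group algebra $KG$ the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $KG$ has a nonzero Goldie element.
\item[(ii)] $KG$ is nonsingular and has a uniform right ideal.
\item[(iii)] $Q_{max}(KG)$ is a full linear ring.
\item[(iv)] $KG$ is Goldie.
\item[(v)] $Q_{max}(KG)$ is simple artinian.
\end{enumerate}
When they hold, $G$ is amenable, and the Goldie rank of $KG$ is at most $|\supp u|$ for every nonzero element $u$ of a uniform right ideal.
\end{theorem}

\begin{proof}
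Assume (i), and let $a\neq0$ be a Goldie element. By \ref{goldielocal}, $aKG$ has a uniform submodule, and this submodule contains a uniform element $u$. If instead we assume (ii), then any nonzero element $u$ of a uniform right ideal is uniform by \ref{examples}(ii). In either case \ref{factor} applies to $u$, and the ideal generated by $u$ has zero annihilator by primeness. So each of (i) and (ii) implies (iv), and (ii) also implies the final assertions.

Condition (iv) implies (i), because the local algebra at $1$ is $KG$. The implication (v)$\Rightarrow$(iii) is clear. Finally, (iv)$\Rightarrow$(v) and (iii)$\Rightarrow$(ii) follow from \ref{quotients}, since a full linear ring is regular and has minimal right ideals.
\end{proof}

The implication (ii)$\Rightarrow$(v) is the solution of Hannah's problem. It removes the exceptional case from the theorem of Hannah and O'Meara.

\begin{corollary}\label{simple}
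Let $KG$ be prime and nonsingular, and suppose that the conjugacy classes of $G$ are countable. Then $Q_{max}(KG)$ is a simple ring. It is artinian if $KG$ has a uniform right ideal, and it is directly infinite otherwise. The second case always occurs if $G$ is not amenable.
\end{corollary}

\begin{proof}
By \cite{HO}, $Q_{max}(KG)$ is either a full linear ring or a simple directly infinite ring. Now apply \ref{prime}.
\end{proof}

We do not decide here whether the countability hypothesis can be dropped when there are no uniform right ideals. The following examples show that \ref{prime} is sharp in two respects.

\begin{para}
The bound on the Goldie rank is attained for every $n$. Let $G=\mathbb Z\wr C_n$, let $L=K(x_1,\dots,x_n)$, and let $L_0$ be the fixed field of the cyclic permutation of the variables. Then $KG$ is an order in the skew group ring $L*C_n\cong\End_{L_0}(L)\cong M_n(L_0)$. The sum $u$ of the elements of $C_n$ acts on $L$ as the trace, which has rank one. So $uKG$ is a uniform right ideal, and the Goldie rank is $n=|\supp u|$.
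\end{para}

\begin{para}
Nonsingularity cannot be omitted from (ii). Let $K=\mathbb F_2$, let $\Gamma$ be the Pr\"ufer $3$-group, and let $G$ be the restricted wreath product $C_2\wr\Gamma$. Then $KG$ is prime by \ref{groupalgebras}. It has infinite uniform dimension, because $K\Gamma$ contains infinitely many orthogonal idempotents.

Let $t\in\Gamma$ have order $3$, and put $e=t+t^2$. Since $2$ is a primitive root modulo every power of $3$, the algebra $eK\Gamma_0$ is a field for each finite subgroup $\Gamma_0\le\Gamma$ containing $t$. The group $G$ is a directed union of finite groups $G_0=N_0\rtimes\Gamma_0$ with $N_0$ a $2$-group. For each of them, $eKG_0$ is a projective $KG_0$-module with simple top $eK\Gamma_0$. It is thus an indecomposable injective module, hence uniform. It follows that $eKG$ is a uniform right ideal of $KG$.
\end{para}

\section{Semiprime group algebras and socles}

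We now drop primeness. The first result says that the Goldie condition at an element of a group algebra spreads to the whole factor ring that the element determines.

\begin{theorem}\label{semiprime}
Let $R=KG$ be semiprime, and let $a$ be a nonzero Goldie element of $R$. Then $R/\ann(RaR)$ is right Goldie, and $G$ is amenable.
\end{theorem}

\begin{proof}
By \ref{goldielocal}, $aR$ has an essential submodule $M=u_1R\oplus\cdots\oplus u_kR$, where each $u_i$ is a uniform element and each $u_iR$ is a uniform module. Put $P_i=\ann(Ru_iR)$ and $B=\bigcap_iP_i$. Clearly $\ann(RaR)\subseteq B$. Since $MB=0$, semiprimeness gives $M\cap B=0$. Hence $aR\cap B=0$, and so $aRB=0$. Thus $B=\ann(RaR)$. By \ref{factor}, $G$ is amenable and $R/B$ is a subdirect product of the prime right Goldie rings $R/P_i$. It is therefore right Goldie by \ref{goldie}.
\end{proof}

\begin{theorem}\label{socleQ}
Let $KG$ be nonsingular, as is always the case in characteristic zero.
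\begin{enumerate}
\item[(i)] The socle of $Q_{max}(KG)$ is a direct sum of simple artinian rings. In particular, no direct factor of $Q_{max}(KG)$ is an infinite dimensional full linear ring.
\item[(ii)] If $G$ is not amenable, then $KG$ has no uniform right ideals and $\Soc(Q_{max}(KG))=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $R=KG$ and $Q=Q_{max}(R)$. The ring $R$ is semiprime by \ref{groupalgebras}. Assertion (ii) follows from \ref{examples}(ii), \ref{factor} and \ref{quotients}.

For (i), let $\Sigma$ be a homogeneous component of the socle of the regular ring $Q$. Choose a minimal right ideal of $Q$ inside $\Sigma$, and a nonzero element $u\in R$ in it. By \ref{quotients} and \ref{examples}(ii), $u$ satisfies the hypotheses of \ref{factor}. Put $I=RuR$ and $P=\ann(I)$.

We claim that $\Sigma\cap P=0$. If $0\ne p\in\Sigma\cap P$, there is an injective homomorphism $\varphi:uQ\to pQ$ of right $Q$-modules. Since $pR$ is essential in $pQ$, the right ideal $M=uR\cap\varphi^{-1}(pR)$ of $R$ is nonzero. But $\varphi(MI)\subseteq PI=0$, so $MI=0$ and $M\subseteq I\cap P=0$. This proves the claim.

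Thus $\Sigma\cap R$ embeds in $R/P$, and has finite uniform dimension by \ref{factor}. Every nonzero right ideal of $Q$ meets $R$, so $\Sigma$ is a finite direct sum of minimal right ideals of $Q$. Therefore $\Sigma=eQ$ for an idempotent $e$. This idempotent is central, because $\Sigma$ is an ideal of a semiprime ring, and $\Sigma$ is a simple artinian ring.
\end{proof}

We close with the socle of the group algebra itself, for which no semiprimeness or nonsingularity is needed.

\begin{theorem}\label{minimal}
Let $M$ be a minimal right ideal of an arbitrary group algebra $R=KG$, and let $D=\End_R(M)$. Then:
\begin{enumerate}
\item[(i)] $R/r(M)$ is simple artinian, and $\dim_DM\le|\supp a|$ for every nonzero $a\in M$.
\item[(ii)] $G$ is amenable and periodic.
\end{enumerate}
In particular, a prime group algebra of a nontrivial group has zero socle.
\end{theorem}

\begin{proof}
Let $0\ne a\in M$ and $P=r(M)$. The element $a$ is uniform by \ref{examples}(iii). By \ref{main}, the primitive ring $R/P$ embeds in a direct sum of $|S|$ copies of $M$. Hence it is simple artinian, and its length $\dim_DM$ is at most $|S|$.

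Suppose that $G$ is not amenable, and let $\beta$ be the $n\times m$ matrix of \ref{amenable}. If $f$ is a row and the entries of $f\beta$ lie in $P$, then $Mf\beta=0$. So $Mf=0$, and the entries of $f$ lie in $P$. Thus $\beta$ induces an embedding $(R/P)^n\to(R/P)^m$ of left modules with $m<n$, which is impossible. Hence $G$ is amenable, and by \ref{main} we may take $|S|\le|\supp a|$. This completes the proof of (i).

Suppose that $g\in G$ has infinite order. Since $R$ is a free right $K\langle g\rangle$-module, right multiplication by $1-g$ is injective on $R$, and $\bigcap_kR(1-g)^k=0$. On the finite dimensional $D$-space $M$ this map is $D$-linear and injective, hence bijective. Therefore $M=M(1-g)^k$ for all $k$, and $M=0$. This contradiction proves (ii).

Finally, if $R$ is prime, then $P=0$ and $R$ is simple. Its augmentation ideal is then zero, so $G$ is trivial.
\end{proof}

\end{document}
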